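\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dd{\mathrm{d}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bN{\mathbb{N}}
\def\one{\mathbf{1}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Time-changed Feller's Brownian motions]{A short proof that birth-death processes are time-changed Feller's Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Feller's Brownian motion on $[0,\infty)$ is described by four boundary parameters $(p_1,p_2,p_3,p_4)$, and a birth-death process with a given $Q$-matrix by three boundary parameters $(\gamma,\beta,\nu)$. L.~Li proved that a time change by a weighted sum of local times turns the former into the latter, with
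\[
\gamma=p_1,\quad \beta=2p_2,\quad \nu_n=\fp_n,\; n\in\bN,
\]
where $\fp_n$ is the integral of a tent function against $p_4$. The original proof distinguishes five cases and uses trace Dirichlet forms, piecing out and two approximation schemes. We give a short proof that treats all parameters at once: Kac's identity gives two linear equations for the resolvent of the time-changed process, and we solve them. The same computation applies when $\infty$ is an exit boundary instead of a regular one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two classical families of Markov processes are classified by their behavior at a single boundary point. The first consists of the \emph{Feller's Brownian motions}, which live on $[0,\infty)$ and move like Brownian motion until they hit $0$. Feller \cite{F52} found their generators, and It\^o and McKean \cite{IM63} constructed their paths. Each is specified by a boundary condition
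\begin{equation}\label{eq:BC}
p_1f(0)-p_2f'(0)+\frac{p_3}{2}f''(0)+\int_{(0,\infty)}\bigl(f(0)-f(z)\bigr)\,p_4(\dd z)=0,
\end{equation}
whose terms account for killing, reflection, sojourn and jumps.

The second family consists of the \emph{birth-death processes} on $\bN=\{0,1,\dots\}$ that share a $Q$-matrix and differ in what they do after reaching $\infty$. Their study by analogy with diffusions is also due to Feller \cite{F59}, and all their resolvents were determined by Yang; see \cite[Chapter 7]{WY92}. The corresponding boundary condition is
\begin{equation}\label{eq:BCQ}
\gamma F(\infty)+\frac{\beta}{2}F^+(\infty)+\sum_{k\in\bN}\bigl(F(\infty)-F(k)\bigr)\nu_k=0,
\end{equation}
where $F^+$ is the difference quotient of $F$ with respect to the scale function; see \cite{L24}.

Li \cite[Theorems 4.2 and 5.1]{L25} showed that the second family is obtained from the first by time change. Suppose that $\infty$ is regular, and use the scale function to embed $\bN$ in $(0,\infty)$ as a sequence $\hat c_n\downarrow0$. Time-change a Feller's Brownian motion by the sum of its local times at the points $\hat c_n$, weighted by the speed measure. The result is a birth-death process, with parameters
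\begin{equation}\label{eq:par}
\gamma=p_1,\quad \beta=2p_2,\quad \nu_n=\fp_n,\; n\in\bN.
\end{equation}
Here $\fp_n$ is obtained by dividing the mass of $p_4$ linearly between neighboring points of the sequence; see \eqref{eq:pn}.

The proof in \cite{L25}, which is the only one we know, first shows by pathwise arguments that the time-changed process has the right $Q$-matrix. It then establishes \eqref{eq:par} in five cases. The three cases with $p_4$ finite use, respectively, hitting distributions, trace Dirichlet forms and the piecing out construction. When $p_4$ is infinite and $p_3=0$, both processes are approximated by processes with simpler boundary behavior, and the two limits are compared. The last case is reduced to this one by a further time change.

The purpose of this paper is to replace all of these steps by one computation. The potentials of the local times can be read off from \eqref{eq:BC}. Kac's identity, with an auxiliary discount rate $\lambda>0$, then gives linear equations for the resolvent of the time-changed process. As $\lambda\downarrow0$, the Green function of killed Brownian motion tends to $2(x\wedge y)$, and this kernel matches the birth-death process in two ways. On the points $\hat c_n$ it is the Green function of the minimal birth-death process. Between these points it is affine, so integrating it against $p_4$ is the same as summing it against $(\fp_n)$. The limiting equations therefore involve only $Q$ and the triple \eqref{eq:par}, and their solution is Yang's formula.

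Our main result, Theorem~\ref{MainTHM}, contains both of Li's theorems. It also covers an exit boundary, which is excluded by the standing assumption of \cite[\S4]{L25}. In \S\ref{SEC6} we recover the converse statement and the uniqueness of the time change. We use no result proved in \cite{L25}. Besides textbook facts on Markov chains, local times and time changes, we quote only the two classification theorems that define the parameters, Theorems~\ref{THMY} and \ref{THMF}.

The tools are classical. Birth-death processes were built from Brownian local times by Stone \cite{S63}, and Yano \cite{Y08} constructed diffusions that jump in from the boundary by time-changing Brownian excursions. The resolvent formula \eqref{eq:G0} is that of It\^o and McKean \cite[\S15]{IM63}; see also Rogers \cite{R83}. Fitzsimmons and Rosen \cite{FR26} normalize the local times of a recurrent Feller's Brownian motion by the density of this resolvent, and Lemma~\ref{LMloc} checks that the normalization of \cite{L25} is the same. Identity \eqref{eq:Kac} is the standard resolvent form of the Feynman-Kac formula; see \cite{NS63, FP99}. What we add is the observation that these tools give the whole theorem directly.

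Throughout, $\partial$ is the cemetery, and functions vanish at $\partial$. Measures on $\bN$ are row vectors, functions on $\bN$ are column vectors, and $\one$ is the constant function $1$. The total mass of a measure $m$ is $|m|$, and $0\cdot\infty=0$.

\section{Birth-death processes}

\subsection{The minimal $Q$-process}

Let $Q$ be the birth-death matrix with birth rates $b_k>0$ ($k\geq0$), death rates $a_k>0$ ($k\geq1$), $a_0=0$, and diagonal entries $-(a_k+b_k)$. A \emph{$Q$-process} is a Markov chain on $\bN$, possibly with finite lifetime, whose transition matrix $(p_{ij}(t))$ is standard and has derivative $Q$ at $t=0$. We identify $Q$-processes that have the same transition matrix. The speed measure $\mu$ and the scale function $c$ are given by
\[
\mu_0=1,\quad \mu_k=\frac{b_0\cdots b_{k-1}}{a_1\cdots a_k},\qquad c_0=0,\quad c_{k+1}-c_k=\frac{1}{2b_k\mu_k}.
\]
We always assume that
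\[
R:=\sum_{k\in\bN}(c_{k+1}-c_k)\sum_{i\leq k}\mu_i<\infty,
\]
since otherwise there is only one $Q$-process. Then $c_\infty:=\lim_k c_k$ is finite, the numbers $\hat c_k:=c_\infty-c_k$ decrease strictly to $0$, and $R=\sum_k\hat c_k\mu_k$. The boundary $\infty$ is \emph{regular} if $|\mu|<\infty$, and an \emph{exit} if $|\mu|=\infty$.

The \emph{minimal} $Q$-process is killed at its explosion time $\zeta^{\min}$. Let $\Phi(\alpha)$, $\alpha>0$, be its resolvent matrix, and put $u_\alpha(i):=\bE_ie^{-\alpha\zeta^{\min}}$. Recall that
\begin{equation}\label{eq:min}
u_\alpha=\one-\alpha\Phi(\alpha)\one,\qquad \mu_i\Phi_{ij}(\alpha)=\mu_j\Phi_{ji}(\alpha).
\end{equation}
The Green matrix $\Gamma:=\lim_{\alpha\downarrow0}\Phi(\alpha)$ has the following well-known form.

\begin{lemma}\label{LMgreen}
We have $\Gamma_{ik}=2(\hat c_i\wedge\hat c_k)\mu_k$. Consequently $\Gamma\one\leq2R$, $0<u_\alpha<1$, and
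\begin{equation}\label{eq:res}
\bigl(I-\alpha\Phi(\alpha)\bigr)\Gamma=\Phi(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
By the gambler's ruin formula, the minimal process started at $i$ visits $k$ with probability $(\hat c_i\wedge\hat c_k)/\hat c_k$. While at $k$, it therefore leaves for good at rate $b_k(1-\hat c_{k+1}/\hat c_k)=1/(2\hat c_k\mu_k)$. This gives the mean time $\Gamma_{ik}$ spent at $k$. Thus $\bE_i\zeta^{\min}=(\Gamma\one)_i\leq2R$, so $0<\zeta^{\min}<\infty$ a.s. Finally, \eqref{eq:res} is the resolvent equation with one parameter decreased to $0$.
\end{proof}

\subsection{Resolvents of $Q$-processes}

Let $\gamma,\beta\geq0$, and let $\nu$ be a measure on $\bN$. We call $(\gamma,\beta,\nu)$ \emph{admissible} if $\beta+|\nu|>0$ and
\begin{equation}\label{eq:M}
M:=\beta|\mu|+\nu\Gamma\one<\infty.
\end{equation}
Since $(\Gamma\one)_k=2\sum_{j\geq k}(c_{j+1}-c_j)\sum_{i\leq j}\mu_i$, this is the usual summability condition on $\nu$, together with the requirement that $\beta=0$ at an exit boundary. For an admissible triple, put
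\begin{equation}\label{eq:Psi}
\Psi_{ij}(\alpha):=\Phi_{ij}(\alpha)+u_\alpha(i)\,
\frac{\sum_k\nu_k\Phi_{kj}(\alpha)+\beta\mu_ju_\alpha(j)}
{\gamma+\sum_k\nu_k(1-u_\alpha(k))+\beta\alpha\sum_k\mu_ku_\alpha(k)}.
\end{equation}
A \emph{Doob process} is obtained by restarting the minimal process after each explosion according to a fixed law on $\bN\cup\{\partial\}$. Following \cite{L24, L25}, a $Q$-process that is neither minimal nor Doob is called a \emph{Feller $Q$-process}.

\begin{theorem}[{\cite[\S7.6]{WY92}}]\label{THMY}
The resolvent matrices of the non-minimal $Q$-processes are exactly the matrices \eqref{eq:Psi} with $(\gamma,\beta,\nu)$ admissible. The process determines the triple up to a positive factor. It is a Doob process if and only if $\beta=0$ and $|\nu|<\infty$.
\end{theorem}

We call $(\gamma,\beta,\nu)$ the \emph{parameters} of this $Q$-process.

\section{Feller's Brownian motions}

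\subsection{Generator and resolvent}

\begin{definition}
A \emph{Feller's Brownian motion} is a Feller process $Y=(Y_t,\bP_x)$ on $[0,\infty)$ which, when killed at $\tau_0:=\inf\{t\geq0:Y_t=0\}$, is Brownian motion on $(0,\infty)$ killed at $0$.
\end{definition}

\begin{theorem}[{\cite{F52, IM63}, \cite[II, \S5]{M68}}]\label{THMF}
The Feller's Brownian motions are exactly the Feller processes whose generator is $f\mapsto\frac12f''$, acting on the twice differentiable functions $f$ with $f,f''\in C_0([0,\infty))$ that satisfy \eqref{eq:BC}. Here $p_1,p_2,p_3\geq0$, the measure $p_4$ on $(0,\infty)$ satisfies $\int(1\wedge z)\,p_4(\dd z)<\infty$, and $|p_4|=\infty$ if $p_2=p_3=0$.
\end{theorem}

We fix such a process $Y$ with parameters $(p_1,p_2,p_3,p_4)$. They need not be normalized, because a common factor cancels in \eqref{eq:Psi}. For $\lambda\geq0$ and $x,y\geq0$, put
\begin{gather*}
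e_\lambda(x):=e^{-\sqrt{2\lambda}\,x},\qquad g_\lambda(x,y):=\int_{|x-y|}^{x+y}e_\lambda(s)\,\dd s,\\
N_\lambda(y):=2p_2e_\lambda(y)+\int g_\lambda(z,y)\,p_4(\dd z),\\
D_\lambda:=p_1+\sqrt{2\lambda}\,p_2+\lambda p_3+\int\bigl(1-e_\lambda(z)\bigr)\,p_4(\dd z).
\end{gather*}
For $\lambda>0$, the bounded kernel $g_\lambda$ is the resolvent density of killed Brownian motion. By quasi-left-continuity, $Y$ does reach $0$ when that Brownian motion is killed, so $\bE_xe^{-\lambda\tau_0}=e_\lambda(x)$. Moreover $0<D_\lambda<\infty$, and $N_\lambda$ is finite and continuous because $g_\lambda(z,y)\leq2(z\wedge y)$. As $\lambda\downarrow0$, monotone and dominated convergence give
\begin{equation}\label{eq:lim}
g_\lambda(x,y)\uparrow g_0(x,y)=2(x\wedge y),\qquad N_\lambda\uparrow N_0<\infty,\qquad D_\lambda\to p_1.
\end{equation}

Let $G_\lambda$ be the resolvent of $Y$, and let $w=G_\lambda h$ with $h\in C_c((0,\infty))$. The strong Markov property at $\tau_0$ gives $w=\int g_\lambda(\cdot,y)h(y)\,\dd y+w(0)e_\lambda$. Hence
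\[
w'(0)=2\int_0^\infty e_\lambda(y)h(y)\,\dd y-\sqrt{2\lambda}\,w(0),\qquad \tfrac12w''(0)=\lambda w(0).
\]
Inserting these expressions in \eqref{eq:BC} yields
\begin{equation}\label{eq:G0}
G_\lambda h(0)=\frac{1}{D_\lambda}\int_0^\infty N_\lambda(y)h(y)\,\dd y,\qquad h\in C_c((0,\infty)).
\end{equation}

\subsection{Potentials of local times}\label{SEC32}

We abbreviate \emph{positive continuous additive functional} to PCAF. The $\lambda$-potential of a PCAF $B$ is the function $x\mapsto\bE_x\int_0^\infty e^{-\lambda t}\,\dd B_t$. Its fine support $\Supp(B)$ is the set of $x$ such that $\bP_x(B_t>0\text{ for all }t>0)=1$. The measure $\dd B_t$ is carried by $\{t:Y_t\in\Supp(B)\}$ \cite[V, Theorem 3.8]{BG68}.

Every $a>0$ is regular for itself. By \cite[V, Theorem 3.13]{BG68}, there is a PCAF $L^a$ with fine support $\{a\}$, it is unique up to a constant factor, and its $1$-potential is bounded. Then $\sup_x\bE_xL^a_1<\infty$, so by the Markov property its $\lambda$-potential is bounded for every $\lambda>0$. As in \cite{L25}, we choose the factor so that $L^a$, stopped at $\tau_0$, is the usual local time of killed Brownian motion, with Revuz measure $\delta_a$. Equivalently,
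\[
\bE_x\int_0^{\tau_0}e^{-\lambda t}\,\dd L^a_t=g_\lambda(x,a).
\]

\begin{lemma}\label{LMloc}
For $a>0$, $\lambda>0$ and $x\geq0$,
\[
\bE_x\int_0^\infty e^{-\lambda t}\,\dd L^a_t=g_\lambda(x,a)+e_\lambda(x)\frac{N_\lambda(a)}{D_\lambda}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the entrance time of $[a/2,\infty)$, and let $\pi(\dd z):=\bE_0(e^{-\lambda\sigma};Y_\sigma\in\dd z)$. This is a subprobability measure on $[a/2,\infty)$, so $\pi(e_\lambda)<1$. Define a continuous function by
\[
\rho(y):=\frac{\pi(g_\lambda(\cdot,y))}{1-\pi(e_\lambda)}.
\]
Let $v$ be the $\lambda$-potential of either $L^a$ or $\int_0^th(Y_s)\,\dd s$, where $0\leq h\in C_c((a/2,\infty))$. Accordingly, let $m$ be $\delta_a$ or $h(y)\,\dd y$. Neither functional grows before $\sigma$. The strong Markov property at $\tau_0$ and at $\sigma$ therefore gives
\[
v=\int g_\lambda(\cdot,y)\,m(\dd y)+v(0)e_\lambda,\qquad v(0)=\pi(v).
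\]
Since $v$ is bounded, it follows that $v(0)=\int\rho\,\dd m$. For the second functional, comparison with \eqref{eq:G0} shows that the continuous functions $\rho$ and $N_\lambda/D_\lambda$ agree on $(a/2,\infty)$. For the first, we conclude that $v(0)=\rho(a)=N_\lambda(a)/D_\lambda$.
\end{proof}

\section{Time-changed Feller's Brownian motions}

\subsection{Spatial transformation}

Let $E:=\{\hat c_n:n\in\bN\}$ and $\overline E:=E\cup\{0\}$. Define $\Xi:\overline E\to\bN\cup\{\infty\}$ by $\Xi(\hat c_n)=n$ and $\Xi(0)=\infty$. We use $\Xi$ to identify functions on $E$ with vectors.

Call a function on $(0,\infty)$ \emph{polygonal} if it is affine on each $[\hat c_{k+1},\hat c_k]$ and constant on $[\hat c_0,\infty)$. Let $\chi_n$ be the polygonal function that equals $1$ at $\hat c_n$ and $0$ at the other points of $E$, and put $\fp_n:=\int\chi_n\,\dd p_4$. Explicitly,
\begin{equation}\label{eq:pn}
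\fp_n=\int_{(\hat c_{n+1},\hat c_n]}\frac{z-\hat c_{n+1}}{\hat c_n-\hat c_{n+1}}\,p_4(\dd z)+\int_{(\hat c_n,\hat c_{n-1})}\frac{\hat c_{n-1}-z}{\hat c_{n-1}-\hat c_n}\,p_4(\dd z),
\end{equation}
where for $n=0$ the second term is replaced by $p_4((\hat c_0,\infty))$. From now on, $(\gamma,\beta,\nu)$ is the triple \eqref{eq:par}, and $M$ is the corresponding quantity in \eqref{eq:M}.

\begin{lemma}\label{LMtent}
We have $|\nu|=|p_4|$ and
\begin{equation}\label{eq:match}
g_0(\hat c_i,\hat c_k)\mu_k=\Gamma_{ik},\qquad N_0(\hat c_k)\mu_k=\beta\mu_k+(\nu\Gamma)_k.
\end{equation}
In particular $M=\sum_kN_0(\hat c_k)\mu_k$, and $M<\infty$ whenever $\infty$ is regular.
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:match} is Lemma~\ref{LMgreen}. A polygonal function $w\geq0$ equals $\sum_nw(\hat c_n)\chi_n$, so $\int w\,\dd p_4=\sum_n\nu_nw(\hat c_n)$. Taking $w=1$ gives $|p_4|=|\nu|$, and taking $w(z)=2(z\wedge\hat c_k)\mu_k$ gives the second identity. Since $N_0$ is non-decreasing, $M\leq N_0(\hat c_0)|\mu|$.
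\end{proof}

\subsection{Time change}

The clock for the time change is
\begin{equation}\label{eq:A}
A_t:=\sum_{k\in\bN}\mu_kL^{\hat c_k}_t,\qquad t\geq0.
\end{equation}
For $\lambda>0$ and a bounded function $\phi$ on $E$, write $U_\lambda\phi(x):=\bE_x\int_0^\infty e^{-\lambda t}\phi(Y_t)\,\dd A_t$.

\begin{lemma}\label{LMA}
If $M<\infty$, then $A$ is a PCAF with $E\subset\Supp(A)\subset\overline E$, the measure $\dd A_t$ is carried by $\{t:Y_t\in E\}$, and
\begin{equation}\label{eq:U}
U_\lambda\phi(x)=\sum_{k\in\bN}\Bigl(g_\lambda(x,\hat c_k)+e_\lambda(x)\frac{N_\lambda(\hat c_k)}{D_\lambda}\Bigr)\mu_k\phi(\hat c_k),
\end{equation}
where the series converges absolutely.
\end{lemma}

\begin{proof}
By Lemmas~\ref{LMloc} and \ref{LMtent}, $\sum_k\mu_k\bE_x\int_0^\infty e^{-\lambda t}\,\dd L^{\hat c_k}_t\leq2R+M/D_\lambda$. So almost surely $A_t<\infty$ for all $t$. The terms of \eqref{eq:A} are non-decreasing in $t$, so the series converges locally uniformly, and $A$ is a PCAF. Since $\dd L^{\hat c_k}_t$ is carried by $\{t:Y_t=\hat c_k\}$, we obtain the statement on $\dd A_t$ and, from Lemma~\ref{LMloc}, formula \eqref{eq:U}. Finally, $A\geq\mu_kL^{\hat c_k}$ for every $k$, while from $x\notin\overline E$ the process needs a positive time to reach $E$.
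\end{proof}

When $M<\infty$, put $\kappa_t:=\inf\{s:A_s>t\}$ and $\check Y_t:=Y_{\kappa_t}$, with $Y_\infty:=\partial$. By the general theory of time change \cite[Theorem A.3.11]{CF12}, $\check Y$ is a right-continuous strong Markov process on $\Supp(A)$, with lifetime $\check\zeta=A_\infty$. We shall not need to know whether $0\in\Supp(A)$.

\subsection{Main result}

\begin{theorem}\label{MainTHM}
Let $Y$ be a Feller's Brownian motion with parameters $(p_1,p_2,p_3,p_4)$. Assume that $\infty$ is regular, or that $\infty$ is an exit, $p_2=0$ and $\sum_n\fp_n(\Gamma\one)_n<\infty$. Then $\Xi(\check Y)$ is a $Q$-process.
\begin{itemize}
\item[(1)] If $p_2=0$ and $|p_4|=0$, it is the minimal $Q$-process.
\item[(2)] Otherwise it is non-minimal, and its parameters are, up to a positive factor,
\[
\gamma=p_1,\quad\beta=2p_2,\quad\nu_n=\fp_n,\; n\in\bN.
\]
It is a Doob process if $p_2=0$ and $0<|p_4|<\infty$, and a Feller $Q$-process if $p_2>0$ or $|p_4|=\infty$.
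\end{itemize}
\end{theorem}

By Lemma~\ref{LMtent}, the assumption says exactly that $M<\infty$. In the regular case it places no restriction on $Y$.

\section{Proof of Theorem~\ref{MainTHM}}

Fix $\alpha>0$ and $j\in\bN$. Let $h$ be the indicator of $\hat c_j$, and abbreviate $\Phi:=\Phi(\alpha)$ and $u:=u_\alpha$. For $\lambda\geq0$, define
\[
f_\lambda(x):=\bE_x\int_0^\infty e^{-\lambda t-\alpha A_t}h(Y_t)\,\dd A_t.
\]
Then $0\leq f_\lambda\leq1/\alpha$, and $f_\lambda\uparrow f:=f_0$ as $\lambda\downarrow0$. By a change of variables,
\[
F_i:=f(\hat c_i)=\int_0^\infty e^{-\alpha t}\,\bP_{\hat c_i}(\check Y_t=\hat c_j)\,\dd t.
\]
Thus the vector $F$ is the $j$th column of the resolvent matrix that we have to find.

\medskip
\emph{Step 1: Two linear equations.}
Let $\lambda>0$. Since $1-e^{-\alpha A_t}=\alpha\int_0^te^{-\alpha(A_t-A_s)}\,\dd A_s$, Fubini's theorem gives
\[
U_\lambda h(x)-f_\lambda(x)=\alpha\,\bE_x\int_0^\infty\Bigl(\int_s^\infty e^{-\lambda t-\alpha(A_t-A_s)}h(Y_t)\,\dd A_t\Bigr)\dd A_s=\alpha U_\lambda f_\lambda(x).
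\]
For the last equality, substitute $s=\kappa_r$ and use the strong Markov property at $\kappa_r$. All terms are finite by Lemma~\ref{LMA}, and we have obtained Kac's identity
\begin{equation}\label{eq:Kac}
f_\lambda=U_\lambda\phi_\lambda,\qquad\text{where }\phi_\lambda:=h-\alpha f_\lambda,\quad|\phi_\lambda|\leq1.
\end{equation}
Evaluating it by \eqref{eq:U} at $0$ and at $\hat c_i$, we get
\begin{align}
D_\lambda f_\lambda(0)&=\sum_kN_\lambda(\hat c_k)\mu_k\phi_\lambda(\hat c_k),\label{eq:pre}\\
f_\lambda(\hat c_i)&=e_\lambda(\hat c_i)f_\lambda(0)+\sum_kg_\lambda(\hat c_i,\hat c_k)\mu_k\phi_\lambda(\hat c_k).\notag
\end{align}
Now let $\lambda\downarrow0$, using \eqref{eq:lim} and \eqref{eq:match}. The two series are dominated by $\sum_kN_0(\hat c_k)\mu_k=M$ and $\sum_k\Gamma_{ik}\leq2R$. With $\phi:=h-\alpha F$, the limits are
\begin{align}
\gamma f(0)&=\beta\mu\phi+\nu\Gamma\phi,\label{eq:bdy}\\
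F&=f(0)\one+\Gamma\phi.\label{eq:int}
\end{align}
The term $\beta\mu\phi$ is read as $0$ when $\beta=0$.

\medskip
\emph{Step 2: Solving the equations.}
Apply $I-\alpha\Phi$ to \eqref{eq:int}. By \eqref{eq:min} and \eqref{eq:res}, this gives $F-\alpha\Phi F=f(0)u+\Phi(h-\alpha F)$, that is,
\begin{equation}\label{eq:F}
F=\Phi h+f(0)u.
\end{equation}
If $p_2=0$ and $|p_4|=0$, then $N_\lambda=0$. So $f_\lambda(0)=0$ by \eqref{eq:pre}, whence $f(0)=0$ and $F_i=\Phi_{ij}$.

Otherwise $\beta+|\nu|>0$, and $(\gamma,\beta,\nu)$ is admissible. By \eqref{eq:int} and \eqref{eq:F},
\[
\Gamma\phi=\Phi h-f(0)(\one-u).
\]
Both $\Phi h\leq\Gamma\one$ and $\one-u\leq\alpha\Gamma\one$ are $\nu$-integrable. If $\beta>0$, then $\mu$ is finite, and \eqref{eq:F} and \eqref{eq:min} give
\[
\mu\phi=\mu_j-\alpha\sum_k\mu_k\Phi_{kj}-\alpha f(0)\,\mu u=\mu_ju(j)-\alpha f(0)\,\mu u.
\]
Substituting these two expressions in \eqref{eq:bdy}, we find
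\[
f(0)\bigl(\gamma+\nu(\one-u)+\beta\alpha\,\mu u\bigr)=\sum_k\nu_k\Phi_{kj}+\beta\mu_ju(j).
\]
The bracket is positive because $0<u<1$. Together with \eqref{eq:F}, this says that $F_i=\Psi_{ij}(\alpha)$.

\medskip
\emph{Step 3: Identifying the process.}
Let $(p_{ij}(t))$ be the transition matrix of the minimal $Q$-process in case (1), and of the $Q$-process with parameters $(\gamma,\beta,\nu)$ in case (2). The function $t\mapsto\bP_{\hat c_i}(\check Y_t=\hat c_j)$ is right-continuous, since $\hat c_j$ is isolated in $\overline E$. By Step 2 it has the same Laplace transform as $p_{ij}$, so it equals $p_{ij}(t)$ for all $t$.

We also check that $\bP_{\hat c_i}(\check Y_t=0)=0$ for each $t$. This holds for almost every $t$, because $\int1_{\{0\}}(\check Y_t)\,\dd t=\int1_{\{0\}}(Y_t)\,\dd A_t=0$. For arbitrary $t$, let $s\downarrow t$ through times at which it holds. The row sums of a transition matrix are non-increasing, so
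\[
\bP_{\hat c_i}(\check\zeta>t)=\lim_s\bP_{\hat c_i}(\check\zeta>s)=\lim_s\sum_jp_{ij}(s)\leq\sum_jp_{ij}(t)=\bP_{\hat c_i}(\check Y_t\in E),
\]
as required. Hence $\Xi(\check Y)$ is a Markov chain on $\bN$ with transition matrix $(p_{ij}(t))$. The distinction between Doob processes and Feller $Q$-processes follows from Theorem~\ref{THMY} and $|\nu|=|p_4|$.\qed

\begin{remark}
The sojourn parameter enters the proof only through the term $\lambda p_3$ of $D_\lambda$, which vanishes in the limit. This is why it is absent from \eqref{eq:par}. Note also that, in the regular case, \eqref{eq:int} gives $F(\infty)=f(0)$ and $F^+(\infty)=-2\mu\phi$. Thus \eqref{eq:bdy} is precisely the boundary condition \eqref{eq:BCQ}.
\end{remark}

\section{Converse and uniqueness}\label{SEC6}

For a regular boundary, the next two statements are \cite[Corollary 5.2 and Theorem 4.4]{L25}. Their proofs follow the same lines as there, and we include them for completeness.

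\begin{corollary}
Let $\infty$ be regular or an exit. Every $Q$-process has the same law as $\Xi(\check Y)$ for some Feller's Brownian motion $Y$.
\end{corollary}

\begin{proof}
Let $(\gamma,\beta,\nu)$ be the parameters of the process, or $(0,0,0)$ if it is minimal. Take
\[
p_1=\gamma,\quad p_2=\beta/2,\quad p_3=1,\quad p_4=\sum_n\nu_n\delta_{\hat c_n}.
\]
Since $\int z\,p_4(\dd z)=\frac12(\nu\Gamma)_0<\infty$, Theorem~\ref{THMF} provides a Feller's Brownian motion with these parameters. We have $\fp_n=\nu_n$ and $M<\infty$, so Theorem~\ref{MainTHM} applies.
\end{proof}

\begin{theorem}
In the setting of Theorem~\ref{MainTHM}, let $A'$ be a PCAF of $Y$ with $\Supp(A')\subset\overline E$, and let $\check Y'$ be the time change of $Y$ by $A'$. If $\Xi(\check Y')$ is a $Q$-process, then $A'=A$ almost surely.
\end{theorem}

\begin{proof}
The state space $\Supp(A')$ of $\check Y'$ contains $E$. The total time that $\check Y'$ spends at $0$ is $Z:=\int_0^\infty1_{\{0\}}(Y_t)\,\dd A'_t$, and $\bE_{\hat c_0}Z=0$ because $\Xi(\check Y')$ is a $Q$-process. By the strong Markov property at $\tau_0$, $\bE_xZ$ does not depend on $x$, so $Z=0$ almost surely. Therefore $A'$ is the sum of the PCAFs $\int_0^t1_{\{\hat c_n\}}(Y_s)\,\dd A'_s$. By the uniqueness of local times recalled in \S\ref{SEC32}, $A'=\sum_nm_nL^{\hat c_n}$ for some constants $m_n\geq0$.

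Start $Y$ at $\hat c_n$, and let $T$ be its exit time from $(\hat c_{n+1},\hat c_{n-1})$, where $\hat c_{-1}:=\infty$. The point $Y_T\in E$ lies in the fine supports of both $A'$ and $A$. So the first holding times of $\check Y'$ and $\check Y$ are $m_nL^{\hat c_n}_T$ and $\mu_nL^{\hat c_n}_T$. Both have mean $1/(a_n+b_n)$, and hence $m_n=\mu_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG68}
R.~M. Blumenthal and R.~K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, New York, 1968.

\bibitem{CF12}
Z.-Q. Chen and M.~Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton University Press, Princeton, 2012.

\bibitem{F52}
W.~Feller, The parabolic differential equations and the associated semi-groups of transformations, \emph{Ann. of Math. (2)} \textbf{55} (1952), 468--519.

\bibitem{F59}
W.~Feller, The birth and death processes as diffusion processes, \emph{J. Math. Pures Appl. (9)} \textbf{38} (1959), 301--345.

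\bibitem{FP99}
P.~J. Fitzsimmons and J.~Pitman, Kac's moment formula and the Feynman-Kac formula for additive functionals of a Markov process, \emph{Stochastic Process. Appl.} \textbf{79} (1999), 117--134.

\bibitem{FR26}
P.~J. Fitzsimmons and J.~Rosen, Exact moduli of continuity for the local times of Feller Brownian motions, arXiv:2608.14218, 2026.

\bibitem{IM63}
K.~It\^o and H.~P. McKean, Jr., Brownian motions on a half line, \emph{Illinois J. Math.} \textbf{7} (1963), 181--231.

\bibitem{L24}
L.~Li, Ray-Knight compactification of birth and death processes, \emph{Stochastic Process. Appl.} (2024); arXiv:2211.12369.

\bibitem{L25}
L.~Li, Birth-death processes are time-changed Feller's Brownian motions, \emph{Stochastic Process. Appl.} (2025); arXiv:2408.09364.

\bibitem{M68}
P.~Mandl, \emph{Analytical Treatment of One-Dimensional Markov Processes}, Springer, New York, 1968.

\bibitem{NS63}
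M.~Nagasawa and K.~Sato, Some theorems on time change and killing of Markov processes, \emph{K\=odai Math. Sem. Rep.} \textbf{15} (1963), 195--219.

\bibitem{R83}
L.~C.~G. Rogers, It\^o excursion theory via resolvents, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{63} (1983), 237--255.

\bibitem{S63}
C.~Stone, Limit theorems for random walks, birth and death processes, and diffusion processes, \emph{Illinois J. Math.} \textbf{7} (1963), 638--660.

\bibitem{WY92}
Z.~Wang and X.~Yang, \emph{Birth and Death Processes and Markov Chains}, Springer, Berlin; Science Press, Beijing, 1992.

\bibitem{Y08}
K.~Yano, Convergence of excursion point processes and its applications to functional limit theorems of Markov processes on a half-line, \emph{Bernoulli} \textbf{14} (2008), 963--987; arXiv:0705.3588.

\end{thebibliography}

\end{document}
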